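\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Finding regular partitions by repeated halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Lov\'asz, and Zhao proved that if an $n$-vertex graph has an equitable
$\epsilon$-regular partition with $k$ parts, then an equitable
$(1+\alpha)\epsilon$-regular partition with $k$ parts can be found
deterministically in time $O_{\epsilon,\alpha,k}(n^2)$. We give a short,
self-contained proof that uses no weak regularity lemma, expanders, or linear
programming. Repeated greedy halving selects a bounded set of vertices such that
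every permutation that nearly preserves adjacency to this set nearly preserves
all edge counts. The same halving procedure estimates the number of copies of a
graph $H$ to within $\epsilon n^{v(H)}$ in time
$O_H(\epsilon^{-2}n^2+\epsilon^{-2v(H)})$.
\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} cuts any graph into a bounded number of
pieces, most pairs of which behave like random bipartite graphs. Its algorithmic
applications require the pieces to be found quickly, and benefit from having as
few of them as possible.

We recall the definitions. For nonempty vertex sets $X$ and $Y$ of a graph,
possibly overlapping, write $e(X,Y)$ for the number of $(x,y)\in X\times Y$ with
$x$ adjacent to $y$, and put $d(X,Y)=e(X,Y)/(|X||Y|)$. Call $(X,Y)$
\emph{$\epsilon$-regular} if $|d(U,W)-d(X,Y)|<\epsilon$ whenever $U\subseteq X$
and $W\subseteq Y$ satisfy $|U|\ge\epsilon|X|$ and $|W|\ge\epsilon|Y|$. A
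partition into $k$ nonempty parts is \emph{equitable} if the part sizes differ by
at most one, and \emph{$\epsilon$-regular} if at most $\epsilon k^2$ pairs of
parts fail to be $\epsilon$-regular.

Alon, Duke, Lefmann, R\"odl, and Yuster \cite{ADLRY} showed that a regular
partition can be found in polynomial time, although recognizing one is
co-NP-complete. Kohayakawa, R\"odl, and Thoma \cite{KRT} reduced the time to
$O_\epsilon(n^2)$. These algorithms may use a tower-type number of parts even
when a few would do. Fischer, Matsliah, and Shapira \cite{FMS} gave a randomized
algorithm that finds a small regular partition when there is one. The
deterministic result, which is our subject, is due to Fox, Lov\'asz, and Zhao
\cite[Theorem 1.1]{FLZ17}.

\begin{theorem}\label{thm:partition}
Let $0<\epsilon,\alpha<1$ and let $k$ be a positive integer. Given an $n$-vertex
graph that has an equitable $\epsilon$-regular partition with $k$ parts, one can
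deterministically find an equitable $(1+\alpha)\epsilon$-regular partition with
$k$ parts in time $O_{\epsilon,\alpha,k}(n^2)$.
\end{theorem}

On the way we obtain their test for a single pair \cite[Theorem 1.2]{FLZ17},
here without a loss in the sizes of the witnessing sets.

\begin{theorem}\label{thm:pair}
Let $\epsilon,\alpha>0$. Given nonempty vertex sets $X$ and $Y$ of size at most
$n$ in a graph, one can deterministically, in time $O_{\epsilon,\alpha}(n^2)$,
either
\begin{enumerate}
\item correctly declare $(X,Y)$ to be $\epsilon$-regular, or
\item find $U\subseteq X$ and $W\subseteq Y$ with $|U|\ge\epsilon|X|$,
$|W|\ge\epsilon|Y|$, and $|d(U,W)-d(X,Y)|>(1-\alpha)\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
Graphs are given by adjacency matrices, the parameters are rational, and
arithmetic on $O(\log n)$-bit integers has unit cost. As in \cite{FLZ17}, the
constant hidden in Theorem~\ref{thm:partition} is doubly exponential in a power
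of $k/(\alpha\epsilon)$.
\end{remark}

The proof in \cite{FLZ17} has three ingredients. The first is a deterministic
quadratic-time version of the Frieze--Kannan weak regularity lemma \cite{FK}.
The version originally used, derived from \cite{DKMRS}, was retracted in an
erratum and then established in \cite{FLZ19}. That proof iterates a spectral
test built on explicit expanders, pruning each witness to keep the residual
matrix under control. The recent algorithm of Ivan and Vladu \cite{IV}, which
produces much shorter decompositions, also iterates an expander-based spectral
test. The second ingredient is a linear program, whose fractional solutions are
rounded to sets. The third is a series of lemmas on how regularity changes when
parts gain or lose vertices.

Two lemmas replace all three ingredients. In Section~\ref{sec:sample} we
approximate a sum of $n$ vectors using boundedly many of them, by choosing signs
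greedily and discarding half of the vectors at a time. In Section~\ref{sec:list}
one application of this gives a bounded list of partitions that contains every
partition with prescribed part sizes, up to an approximate symmetry of the
graph. The symmetries are bijections, so no set ever changes size. Theorems
\ref{thm:pair} and \ref{thm:partition} then follow, in Sections \ref{sec:pair}
and \ref{sec:partition}, by searching the list. No outside result is used beyond
the Cauchy--Schwarz inequality.

Several of the ideas are borrowed. Halving in small groups is the
merge-and-reduce method of Matou\v{s}ek \cite{Mat} and Chazelle and
Matou\v{s}ek \cite{CM}; see \cite{SDM} for a near-linear-time version for
kernels. Greedy signing is folklore. Karnin and Liberty \cite{KL} combine it
with halving to obtain deterministic samples of size $O(\delta^{-2})$ and error
$\delta$ for positive semidefinite kernels, and they also use halving to
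approximate covariance matrices. Lemma~\ref{lem:sample} is a variant of these
constructions that needs only linearly many inner products. Classifying vertices
by their neighbors in a \emph{random} sample is a known route to regularity
\cite{Ish,Tao}. Enumerating rounded tables of intersection sizes and testing
each candidate is taken from \cite{FLZ17}. The contribution here is to combine
these ideas so that no decomposition of the graph has to be computed.

The sampling lemma also applies to subgraph counting. We prove the following in
Section~\ref{sec:count}; it is not needed for the theorems above.

\begin{theorem}\label{thm:count}
Let $H$ be a graph and $0<\epsilon<1$. The number of copies of $H$ in an
$n$-vertex graph can be deterministically estimated to within
$\epsilon n^{v(H)}$ in time $O_H(\epsilon^{-2}n^2+\epsilon^{-2v(H)})$.
\end{theorem}

Isolated vertices of $H$ can be set aside, after which $v(H)\le 2e(H)$. So this
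implies the bound of \cite[Theorem 1.4]{FLZ17}, which was also retracted. Its
replacement in \cite{FLZ19} has running time $\epsilon^{-O_H(1)}n^2$, where the
exponent given is exponential in the size of $H$.

\section{Deterministic sampling}\label{sec:sample}

The vectors to be sampled will be too long to write down, so the algorithm of
this section looks only at their inner products.

\begin{lemma}\label{lem:sample}
Let $0<\delta\le1$, and let $(f_v)_{v\in V}$ be $n$ vectors of norm at most $1$
in a real inner product space. Using $O(\delta^{-2}n)$ inner products
$\ip{f_u}{f_v}$ and as many further operations, one can find $S\subseteq V$ and
a positive integer $w$ such that $|S|=O(\delta^{-2})$, $w|S|\le n$, and
\[
\Bigl\|\sum_{v\in V}f_v-w\sum_{v\in S}f_v\Bigr\|\le\delta n.
\]
\end{lemma}

\begin{proof}
Any $m$ of the vectors can be given signs $\sigma_v=\pm1$ with
$\|\sum\sigma_vf_v\|\le\sqrt m$, using at most $m^2$ inner products. Indeed,
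take them in order and choose $\sigma_v$ so that
$\sigma_v\sum_{u<v}\sigma_u\ip{f_u}{f_v}\le0$. Each new term then adds at most
$1$ to the squared norm of the partial sum.

Put $s=\lceil5/\delta\rceil$, and let $t\ge0$ be the least integer with
$n<2^{t+1}s^2$. Start with $S_0=V$. For $j=1,\dots,t$, cut $S_{j-1}$ into groups
of size $s^2j^4$ and at most one smaller group. Sign each group as above, and
let $S_j$ be the smaller of the two sign classes of $S_{j-1}$, breaking a tie
arbitrarily. Output $S=S_t$ and $w=2^t$.

Since $|S_j|\le n/2^j$, we have $w|S|\le n$ and $|S|<2s^2$. The number of inner
products is at most
\[
\sum_{j=1}^t s^2j^4|S_{j-1}|\le s^2n\sum_{j\ge1}\frac{j^4}{2^{j-1}}=O(s^2n).
\]

If $t=0$ there is no error, so suppose $t\ge1$, in which case $2^ts^2\le n$.
Write $F_j=\sum_{v\in S_j}f_v$. Up to sign, $F_{j-1}-2F_j$ is the signed sum of
all the vectors in round $j$. There are at most $|S_{j-1}|/(s^2j^4)$ full
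groups, each with signed sum of norm at most $sj^2$, and the smaller group
contributes at most $\sqrt{|S_{j-1}|}$. Therefore
\[
\|F_0-2^tF_t\|\le\sum_{j=1}^t2^{j-1}\|F_{j-1}-2F_j\|
\le\sum_{j=1}^t\Bigl(\frac{n}{sj^2}+\sqrt{2^{j-1}n}\Bigr)
\le\frac{2n}{s}+3\sqrt{2^tn}\le\frac{5n}{s}\le\delta n. \qedhere
\]
\end{proof}

\section{A short list of partitions}\label{sec:list}

In this section, $X$ and $Y$ are nonempty vertex sets of size at most $n$ in a
graph. They need not be disjoint.

\begin{definition}
A permutation $\pi$ of $X$ is a \emph{$\delta$-symmetry} of $(X,Y)$ if
\[
|e(\pi U,W)-e(U,W)|\le\delta|X||Y|
\qquad\text{for all $U\subseteq X$ and $W\subseteq Y$.}
\]
\end{definition}

The \emph{shape} of an ordered partition $(X_1,\dots,X_k)$ of $X$ is
$(|X_1|,\dots,|X_k|)$. Here we allow empty parts.

\begin{lemma}\label{lem:list}
Given $X$, $Y$, $0<\delta\le1$, and a shape $(n_1,\dots,n_k)$, one can list in
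time $O_{\delta,k}(n^2)$ a collection of $O_{\delta,k}(1)$ partitions of $X$ of
that shape with the following property. For every partition $(X_1,\dots,X_k)$ of
$X$ of that shape, there is a $\delta$-symmetry $\pi$ of $(X,Y)$ such that
$(\pi X_1,\dots,\pi X_k)$ is on the list.
\end{lemma}

\begin{proof}
We first find a supply of symmetries. For $y\in Y$, let $a_y\in\{0,1\}^X$ be the
indicator vector of the neighbors of $y$ in $X$, and let $f_y$ be the matrix
$a_ya_y^\top/|X|$. In the entrywise inner product,
$\ip{f_y}{f_{y'}}=(a_y\cdot a_{y'})^2/|X|^2$. This is at most $1$ and takes
$O(n)$ time to compute. Apply Lemma~\ref{lem:sample} to $(f_y)_{y\in Y}$ with
error $\delta^2/2$, obtaining $S\subseteq Y$ and $w$ in time $O(\delta^{-4}n^2)$.
For any $z\in[-1,1]^X$, the matrix $zz^\top/|X|$ has norm at most $1$, and its
inner product with $f_y$ is $(a_y\cdot z)^2/|X|^2$. By Cauchy--Schwarz,
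\begin{equation}\label{eq:quad}
\sum_{y\in Y}(a_y\cdot z)^2\le w\sum_{y\in S}(a_y\cdot z)^2
+\tfrac12\delta^2|X|^2|Y|.
\end{equation}

Define the \emph{type} of $x\in X$ to be its set of neighbors in $S$. We claim
that a permutation $\pi$ of $X$ that changes the type of at most $\delta|X|/2$
vertices is a $\delta$-symmetry. Let $U\subseteq X$ and $W\subseteq Y$, and put
$z=1_{\pi U}-1_U$. For $y\in S$,
\[
|a_y\cdot z|=\Bigl|\sum_{x\in U}\bigl(a_y(\pi x)-a_y(x)\bigr)\Bigr|
\le\delta|X|/2.
\]
As $w|S|\le|Y|$, the right side of \eqref{eq:quad} is at most
$\delta^2|X|^2|Y|$. The claim follows from Cauchy--Schwarz:
\[
|e(\pi U,W)-e(U,W)|=\Bigl|\sum_{y\in W}a_y\cdot z\Bigr|
\le\Bigl(|Y|\sum_{y\in Y}(a_y\cdot z)^2\Bigr)^{1/2}\le\delta|X||Y|.
\]

We now build the list. Let $Q_1,\dots,Q_r$ be the classes of vertices of equal
type, so $r\le2^{|S|}=O_\delta(1)$, and put $b=\lceil\delta|X|/(2rk)\rceil$.
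Consider all $r\times k$ tables $(q_{ij})$ of nonnegative multiples of $b$ with
$\sum_jq_{ij}\le|Q_i|$ for each $i$ and $\sum_iq_{ij}\le n_j$ for each $j$. For
each table, list one partition $(X_1',\dots,X_k')$: place $q_{ij}$ vertices of
$Q_i$ in $X_j'$ for all $i$ and $j$, and then distribute the unused vertices so
that $|X_j'|=n_j$. There are at most $(2rk/\delta+1)^{rk}=O_{\delta,k}(1)$
tables, and each is handled in time $O_{\delta,k}(n)$.

Finally, let $(X_1,\dots,X_k)$ have the given shape. Rounding each
$|Q_i\cap X_j|$ down to a multiple of $b$ gives one of our tables $(q_{ij})$.
Let $(X_1',\dots,X_k')$ be its partition. For all $i$ and $j$, map $q_{ij}$
vertices of $Q_i\cap X_j$ injectively into $Q_i\cap X_j'$, and extend these maps
to bijections $X_j\to X_j'$. The resulting permutation changes the type of at
most $rk(b-1)\le\delta|X|/2$ vertices, so it is a $\delta$-symmetry.
\end{proof}

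\section{Testing a pair}\label{sec:pair}

A subset is a partition into two parts, so Lemma~\ref{lem:list} supplies
candidates for a witness of irregularity.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We may assume that $\alpha<1$, and that $\epsilon\le1$, since otherwise every
pair is $\epsilon$-regular. Put $\delta=\alpha\epsilon^3/3$,
$p=\lceil\epsilon|X|\rceil$, and $q=\lceil\epsilon|Y|\rceil$. Apply
Lemma~\ref{lem:list} to $(X,Y)$ with shape $(p,|X|-p)$ and to $(Y,X)$ with shape
$(q,|Y|-q)$. Keeping the first part of each partition gives a list of
$p$-subsets of $X$ and a list of $q$-subsets of $Y$. If some listed
$U'\subseteq X$ and $W'\subseteq Y$ satisfy
$|d(U',W')-d(X,Y)|>(1-\alpha)\epsilon$, output them. Otherwise declare $(X,Y)$
to be $\epsilon$-regular. This takes time $O_{\epsilon,\alpha}(n^2)$.

It remains to show that an irregular pair is detected. Suppose that
$U\subseteq X$ and $W\subseteq Y$ satisfy $|U|\ge p$, $|W|\ge q$, and
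$|d(U,W)-d(X,Y)|\ge\epsilon$. Since $d(U,W)$ is the average density between a
$p$-subset of $U$ and a $q$-subset of $W$, we may assume $|U|=p$ and $|W|=q$.
There are $\delta$-symmetries of $(X,Y)$ and of $(Y,X)$ taking $U$ and $W$ to
listed sets $U'$ and $W'$. Applying them one after the other gives
\[
|d(U',W')-d(U,W)|\le\frac{2\delta|X||Y|}{pq}\le\frac{2\delta}{\epsilon^2}
<\alpha\epsilon.
\]
Hence $|d(U',W')-d(X,Y)|>(1-\alpha)\epsilon$, as required.
\end{proof}

\section{Finding a regular partition}\label{sec:partition}

We now run the test of Section~\ref{sec:pair} on a list of equitable partitions.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Let $V$ be the vertex set. Up to order there is only one equitable shape
$(n_1,\dots,n_k)$, and it has $n_j\ge\lfloor n/k\rfloor\ge n/(2k)$. Apply
Lemma~\ref{lem:list} with this shape, $X=Y=V$, and
$\delta=\alpha\epsilon^3/(32k^2)$. To each pair of parts of each listed
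partition, apply Theorem~\ref{thm:pair} with $(1+\alpha)\epsilon$ and $\alpha/4$
in place of $\epsilon$ and $\alpha$. Say that the pair \emph{passes} if it is
declared $(1+\alpha)\epsilon$-regular. Output a listed partition in which all
but at most $\epsilon k^2$ pairs pass. This takes time
$O_{\epsilon,\alpha,k}(n^2)$, and any output is equitable and
$(1+\alpha)\epsilon$-regular.

We must show that there is a partition to output. Since
$(1-\alpha/4)(1+\alpha)\ge1+\alpha/2$, every $(1+\alpha/2)\epsilon$-regular pair
passes. Let $(V_1,\dots,V_k)$ be an $\epsilon$-regular partition with
$|V_j|=n_j$, and let $\pi$ be a $\delta$-symmetry of $(V,V)$ taking it to a
listed partition. For $U,W\subseteq V$ of size at least $\epsilon n/(2k)$,
applying $\pi$ first to $U$ and then to $W$ gives
\begin{equation}\label{eq:move}
|d(\pi U,\pi W)-d(U,W)|\le\frac{2\delta n^2}{(\epsilon n/(2k))^2}
=\frac{\alpha\epsilon}{4}.
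\end{equation}
Suppose that $(V_i,V_j)$ is $\epsilon$-regular, and let $U\subseteq V_i$ and
$W\subseteq V_j$ satisfy $|U|\ge\epsilon n_i$ and $|W|\ge\epsilon n_j$. By
\eqref{eq:move} for $(U,W)$ and for $(V_i,V_j)$,
\[
|d(\pi U,\pi W)-d(\pi V_i,\pi V_j)|
\le|d(U,W)-d(V_i,V_j)|+\frac{\alpha\epsilon}{2}<(1+\alpha/2)\epsilon.
\]
As $\pi$ is a bijection, this shows that $(\pi V_i,\pi V_j)$ is
$(1+\alpha/2)\epsilon$-regular, so it passes. Thus all but at most
$\epsilon k^2$ pairs of the listed partition $(\pi V_1,\dots,\pi V_k)$ pass.
\end{proof}

\section{Estimating subgraph counts}\label{sec:count}

We restrict the vertices of $H$ to small samples one at a time, much as the
usual proof of the counting lemma replaces edges one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $V(H)=\{1,\dots,h\}$, and let the input graph have vertex set $V$ and
adjacency matrix $A$. We count labeled copies; for unlabeled ones, divide by the
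number of automorphisms of $H$. If $n\le h^2/\epsilon$, count exactly in time
$O_H(\epsilon^{-h})$. Otherwise at most $\binom h2n^{h-1}\le\epsilon n^h/2$ maps
$V(H)\to V$ are not injective. It then suffices to estimate
\[
\tau=\sum_{x\in V^h}\ \prod_{i=1}^h\mu_i(x_i)\prod_{ij\in E(H)}A(x_i,x_j)
\]
to within $\epsilon/2$, where each $\mu_i$ is the uniform probability measure
on $V$.

For $i=1,\dots,h$ in turn, we replace $\mu_i$ by a measure of total mass at most
$1$ with small support. At step $i$, work in the $L^2$ space of the product of
the current measures $\mu_j$ with $j\ne i$. In it, consider the functions
\[
f_v=\prod_{j:\,ij\in E(H)}A(v,x_j)\quad(v\in V),
\qquad
g=\prod_{jl\in E(H):\,j,l\ne i}A(x_j,x_l).
\]
They have norm at most $1$, and $\tau=\ip{\sum_v\mu_i(v)f_v}{g}$. Writing $N(v)$
for the neighborhood of $v$, we have
\[
\ip{f_u}{f_v}=\prod_{j:\,ij\in E(H)}\mu_j\bigl(N(u)\cap N(v)\bigr)
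\prod_{j\ne i:\,ij\notin E(H)}\mu_j(V),
\]
which takes $O_H(n)$ time to compute. So Lemma~\ref{lem:sample}, with
$\delta=\epsilon/(2h)$, gives a set $S_i$ and a weight $w_i$ in time
$O_H(\epsilon^{-2}n^2)$. Replace $\mu_i$ by $(w_i/n)1_{S_i}$, which has mass at
most $1$. By Cauchy--Schwarz, $\tau$ changes by at most $\delta$.

After $h$ steps, $\tau$ has changed by at most $\epsilon/2$. It is now a sum of
$|S_1|\cdots|S_h|=O_H(\epsilon^{-2h})$ terms, which we add up directly.
\end{proof}

\end{document}
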